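\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathbb T}
\newcommand{\lmin}{\underline\lambda}
\newcommand{\lmax}{\overline\lambda}

\begin{document}

\title[SRB components of all empirical measures]{SRB components of all empirical measures for partially hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a partially hyperbolic attractor whose center is a dominated sum of subbundles, each of which is one-dimensional or, more generally, carries no Lyapunov exponents of opposite signs. For Lebesgue almost every $x$ we prove that either $x$ belongs to the basin of an ergodic hyperbolic SRB measure, or \emph{every} empirical measure from $x$ has a non-hyperbolic SRB component. We also establish a Gibbs property of these measures along intermediate unstable manifolds. This answers two questions of Burguet and extends results of Cao and Mi to systems with zero exponents. The proofs rest on two inequalities valid for any dominated splitting. An example with two one-dimensional center subbundles shows that both inequalities are sharp, that the empirical measures need not be SRB, and that the center exponents may fail to exist almost everywhere.
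\end{abstract}

\maketitle

Let $f$ be a $\mathcal C^{1+}$ diffeomorphism of a closed Riemannian manifold $\M$. The statistics of a point $x$ are recorded by the set $pw(x)$ of \emph{empirical measures from $x$}, that is, of weak-$*$ limit points of $\mu_x^n=\frac1n\sum_{0\le t<n}\delta_{f^tx}$. The basin of a measure $m$ is $\B(m)=\{x:\ pw(x)=\{m\}\}$. An invariant probability is \emph{SRB} if almost every point has a positive Lyapunov exponent and the entropy is the integral of the sum of the positive exponents. This entropy formula holds exactly when the conditional measures on Pesin unstable manifolds are absolutely continuous \cite{Le,LY,Br}. Ergodic SRB measures without zero exponents, called \emph{hyperbolic}, have basins of positive volume \cite{Le,PS}. Near a uniformly hyperbolic attractor, finitely many such basins contain almost every point \cite{Si,BR}. In the presence of zero exponents, $(\mu_x^n)_n$ may diverge almost everywhere \cite{CYZ}, and one asks how much of the SRB property its limit points retain.

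Let $\Lambda$ be an attracting set with a dominated splitting
\begin{equation}\label{eq:split}
T_\Lambda\M=E^u\oplus_\succ E_1\oplus_\succ\dots\oplus_\succ E_k\oplus_\succ E^s,
\end{equation}
where each bundle dominates the next, $E^u\ne0$ is uniformly expanded and $E^s$ is uniformly contracted. We write $G_i=E^u\oplus E_1\oplus\dots\oplus E_i$ and $\B(\Lambda)=\{x:\ \omega(x)\subset\Lambda\}$. A \emph{non-hyperbolic SRB component} of $\mu$ is a non-zero invariant measure $\mu'\le\mu$ which is proportional to an SRB measure and has a zero exponent almost everywhere.

When all $E_j$ are one-dimensional, SRB measures exist by a theorem of Cao, Mi and Yang \cite{CMY}. Extending the case $k=1$ treated in \cite{CYZ,HYY}, Burguet \cite{Bu} proved that almost every $x\in\B(\Lambda)$ either is in the basin of an ergodic hyperbolic SRB measure or has \emph{some} empirical measure with a non-hyperbolic SRB component. He left two questions open \cite[Section 3]{Bu}. Can ``some'' be replaced by ``every''? If the empirical measures from a typical point have only positive exponents along $G_i$, are they absolutely continuous along the Pesin manifolds tangent to $G_i$? Recently Cao and Mi \cite{CM} treated bundles $E_j$ of any dimension which are \emph{$u$-definite}: for each ergodic Gibbs $u$-state, the exponents along $E_j$ are all positive or all negative. They obtain finitely many basins covering almost all of $\B(\Lambda)$. Their hypothesis excludes zero exponents, and hence the second case of Burguet's dichotomy.

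We answer both questions positively, in a class containing both settings. Call \eqref{eq:split} \emph{unmixed} if no ergodic Gibbs $u$-state has both a positive and a negative exponent along the same $E_j$. Zero exponents of any multiplicity are allowed, and the condition is automatic for one-dimensional bundles.

For an invariant bundle $E$, let $\lmin_E(y)$ and $\lmax_E(y)$ be the smallest and largest exponents along $E$ at a regular point $y$, with $\lmax_E=-\infty$ if $E=0$. Suppose $E\oplus_\succ F$ is a dominated splitting with $E\neq 0$. Then for almost every $y$ with $\lmin_E(y)>0$, with respect to any invariant measure,
\[
W^E(y)=\Big\{z:\ \limsup_{n\to\infty}\tfrac1n\log d(f^{-n}y,f^{-n}z)\le-\lmin_E(y)\Big\}
\]
is an immersed manifold tangent to $E(y)$ at $y$ \cite{Ru2}. An invariant measure carried by $\{\lmin_E>0\}$ is \emph{$E$-Gibbs} if its conditional measures on these manifolds are absolutely continuous. The Gibbs $u$-states are the $E^u$-Gibbs probabilities.

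\begin{theorem}\label{main}
Assume that \eqref{eq:split} is unmixed. For Lebesgue almost every $x\in\B(\Lambda)$ exactly one of the following holds:
\begin{itemize}
\item $x$ belongs to the basin of an ergodic hyperbolic SRB measure;
\item every $\mu\in pw(x)$ has a non-hyperbolic SRB component.
\end{itemize}
Moreover, if $\mu\in pw(x)$ and $\lmin_{G_i}\ge0$ $\mu$-a.e., then the restriction of $\mu$ to $\{\lmin_{G_i}>0\}$ is $G_i$-Gibbs.
\end{theorem}

\begin{theorem}\label{finite}
Assume that \eqref{eq:split} is unmixed. Any limit of pairwise distinct ergodic hyperbolic SRB measures on $\Lambda$ has a non-hyperbolic SRB component. Consequently, if all ergodic SRB measures on $\Lambda$ are hyperbolic, then they are finite in number and their basins contain Lebesgue almost every point of $\B(\Lambda)$.
\end{theorem}

Theorem \ref{finite} contains both \cite[Theorem 2]{Bu} and \cite[Theorem A]{CM}.

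Behind these results is a statement about arbitrary dominated splittings: the failure of the Gibbs property along $E$ is bounded by the negative exponents along $E$. Put $a^\pm=\max(\pm a,0)$. Let $\Sigma_E^\pm(y)=\sum\chi^\pm$, where $\chi$ runs over the exponents of $y$ along $E$, with multiplicity. Let $h(y)$ be the entropy of the ergodic component at $y$. A Borel set $Z\subset\{\lmin_E>0\}$ is \emph{$E$-null} if $Z\cap W^E(y)$ has zero volume in $W^E(y)$ for every $y\in Z$. Finally put $\Hyp=\{\lmin_E>0>\lmax_F\}$.

\begin{theorem}\label{general}
Let $\Lambda$ be a compact invariant set, not necessarily attracting, with a dominated splitting $E\oplus_\succ F$. For Lebesgue almost every $x\in\B(\Lambda)$ and every $\mu\in pw(x)$:
\begin{enumerate}
\item[(a)] $\displaystyle\int(\Sigma_E^+-h)^+\,d\mu\le\int\Sigma_E^-\,d\mu$;
\item[(b)] $\displaystyle\int_Z\lmin_E\,d\mu\le\int(\lmin_E)^-\,d\mu$ for every $E$-null set $Z$;
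\item[(c)] if $\displaystyle\int_{\Hyp}\lmin_E\,d\mu>\int(\lmin_E)^-\,d\mu$, then $\mu$ is an ergodic hyperbolic SRB measure and $x\in\B(\mu)$.
\end{enumerate}
Item (a) only requires $f$ to be $\mathcal C^1$.
\end{theorem}

Dropping the positive part in (a) gives the inequality $h(\mu)\ge\int\log\Jac(Df|_E)\,d\mu$ of Catsigeras, Cerminara and Enrich \cite{CCE}; see also \cite{CYZ}. The point of (a) is that an excess of entropy on some ergodic components cannot make up for a deficit on others. Item (b) is known when $E$ is uniformly expanded \cite{BDV,CYZ}. For attracting sets and $\lmin_E>0$ $\mu$-a.e., item (c) is \cite[Theorem B]{CM}. Other criteria for lying in a basin are given in \cite{ABV,ADLP,BY} and, without domination but in high regularity, in \cite{BB}.

For a single one-dimensional center bundle, the center exponent exists at Lebesgue almost every point \cite{CYZ,HYY}. This is no longer true for two bundles, and the word ``component'' cannot be removed from Theorem \ref{main}.

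\begin{theorem}\label{example}
For every integer $q\ge1$ there are a $\mathcal C^\infty$ diffeomorphism, an attracting set $\Lambda$ with a splitting \eqref{eq:split} where $k=2$ and $\dim E_1=\dim E_2=1$, and ergodic measures $\mu_0,\mu_1$ on $\Lambda$ such that:
\begin{itemize}
\item $\mu_0$ is SRB, with center exponents $0$ and $-q\log2$;
\item $\mu_1$ is not SRB, and both its center exponents are positive;
\item for Lebesgue almost every $x\in\B(\Lambda)$, the set $pw(x)$ contains $\mu_0$ and $\frac{\mu_0+q\mu_1}{q+1}$.
\end{itemize}
For the last measure and $E=G_2$, equality holds in (a), and in (b) for a suitable $Z$, with both sides positive.
\end{theorem}

Thus the mass of the SRB component in Theorem \ref{main} has no universal lower bound. Moreover, in this example the Birkhoff averages defining the two center exponents both diverge almost everywhere.

In \cite{Bu,CM}, SRB measures are built by averaging over well chosen sets of points and times. Here we instead prove countably many almost sure estimates along individual orbits, which then constrain all their empirical measures at once. Section \ref{s:emp} contains two elementary lemmas. In Section \ref{s:dom} we state three propositions and deduce Theorems \ref{main}--\ref{general} from them. The propositions are proved in Sections \ref{s:ent} and \ref{s:gibbs}, and the example is built in Section \ref{s:ex}.

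\tableofcontents

\section{Empirical measures}\label{s:emp}

\subsection{Hyperbolic times}
Let $\psi:\M\to\mathbb R$ be continuous and put $S_t\psi=\sum_{0\le s<t}\psi\circ f^s$. An integer $t\ge1$ is a \emph{$\psi$-hyperbolic time} of $x$ if $S_t\psi(x)\ge S_s\psi(x)$ for all $0\le s<t$. For $\psi=\phi-\delta$ this is the notion used in \cite{ABV}. Let $H_\psi(x)$ be the set of these times, and put
\[
\nu_x^n=\frac1n\sum_{t\in H_\psi(x),\ t\le n}\delta_{f^tx}.
\]
We denote by $\Omega_\psi(x)$ the set of limit points of the pairs $(\mu_x^n,\nu_x^n)$. Every $\mu\in pw(x)$ is the first entry of such a limit point.

A pair $(\mu,\nu)$ is \emph{$\psi$-balanced} if $\mu$ is an invariant probability, $0\le\nu\le\mu$ and $\int\psi\circ f^{-1}\,d(\mu-\nu)\le0$. This is a closed condition. The next lemma is a form of Pliss' lemma. Its first item uses the neutral blocks of \cite{BCS}; compare \cite[Section 2]{Bu}.

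\begin{lem}\label{pliss}
\begin{enumerate}
\item Every pair in $\Omega_\psi(x)$ is $\psi$-balanced.
\item Let $(\mu,\nu)$ be $\psi$-balanced, let $\lambda$ be a bounded invariant Borel function and let $Z$ be a Borel set with
\[
\int_Z\lambda\,d\mu>\int\lambda^-\,d\mu+\|\lambda-\psi\|_{L^1(\mu)}.
\]
Then $\nu(Z)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(a,b]$ be a maximal interval of integers in $[1,n]\setminus H_\psi(x)$. The maximum of $S_s\psi(x)$ over $0\le s\le b$ is attained at $s=a$. Hence $\sum_{a<t\le b}\psi(f^{t-1}x)=S_b\psi(x)-S_a\psi(x)\le0$. Sum over these intervals, divide by $n$ and pass to the limit.

(2) If $\nu(Z)=0$, then
\[
\int_Z\lambda\,d\mu-\int\lambda^-d\mu\le\int\lambda\,d(\mu-\nu)\le\int(\lambda-\psi\circ f^{-1})\,d(\mu-\nu)\le\|\lambda-\psi\|_{L^1(\mu)},
\]
where the last step uses the invariance of $\lambda$ and $\mu$.
\end{proof}

\subsection{Bounding the measure of atoms from below}
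The following observation is known in information theory as Barron's lemma \cite{Ba}.

\begin{lem}\label{barron}
Let $(Y,\xi)$ be a finite measure space and let $\mathcal Q_n$, $n\ge1$, be finite measurable partitions. Give the atoms of $\mathcal Q_n$ non-negative weights $p_n$ with sum at most $1$. Then for $\xi$-a.e.\ $x$ and all large $n$ we have $\xi(\mathcal Q_n(x))\ge n^{-2}p_n(\mathcal Q_n(x))$.
\end{lem}

\begin{proof}
The atoms violating the inequality have total measure at most $n^{-2}$. Apply the Borel--Cantelli lemma.
\end{proof}

\section{Empirical measures for dominated splittings}\label{s:dom}

\subsection{General setting}
Let $\Lambda$ be a compact invariant set with a dominated splitting $E\oplus_\succ F$. Put $d=\dim E$ and $\lambda=\lmin_E$. We use three standard facts.

\begin{enumerate}
\item[(S1)] By Ruelle's inequality \cite{Ru1}, $h(y)$ is at most the sum of all positive exponents of $y$. So an invariant measure satisfies the entropy formula if and only if almost all its ergodic components do. There are at most countably many ergodic hyperbolic SRB measures, since their basins are disjoint and have positive volume. Hence a hyperbolic SRB measure is a countable convex combination of ergodic ones. For $m$ ergodic and $\mu$ invariant, $\mu|_{\B(m)}=\mu(\B(m))\,m$.
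\item[(S2)] For $\mu$ invariant, the Lebesgue decomposition of the conditional measures on the manifolds $W^E$ provides an $E$-null set $Z_\mu$ such that the restriction of $\mu$ to $\{\lambda>0\}\setminus Z_\mu$ is invariant and $E$-Gibbs.
\item[(S3)] For an attracting set with a splitting \eqref{eq:split}, the Gibbs $u$-states form a compact set, which contains $pw(x)$ for Lebesgue a.e.\ $x\in\B(\Lambda)$. Almost all ergodic components of a Gibbs $u$-state are Gibbs $u$-states \cite{BDV,CYZ}.
\end{enumerate}

Take a metric adapted to the splitting \cite{Go}, and extend $E$ and $F$ continuously near $\Lambda$. Let $\mathfrak C$ be a narrow field of closed cones around $E$. Choose a small compact neighborhood $U$ of $\Lambda$, so that $Df\,\mathfrak C(x)\subset\mathfrak C(fx)$ for $x\in U\cap f^{-1}U$. Fix a compact neighborhood $U_0\subset\operatorname{int}U$ of $\Lambda$ and put
\[
X_0=\{x\in\B(\Lambda):\ f^nx\in U_0\text{ for all }n\ge0\}.
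\]
If $X\subset X_0$ has full Lebesgue measure in $X_0$, then almost every point of $\B(\Lambda)$ has an iterate in $X$. It therefore suffices to prove our almost sure statements on $X_0$.

By a \emph{disc} we mean a smooth embedded open $d$-disc of finite volume in $U$, tangent to $\mathfrak C$. By Fubini's theorem, a Borel subset of $X_0$ which is null in every disc is Lebesgue null.

For $\ell\ge1$ and $x\in U$ put
\[
\phi_\ell(x)=\tfrac1\ell\min\{\log|Df^\ell v|:\ v\in\mathfrak C(x),\ |v|=1\},
\]
and extend $\phi_\ell$ continuously to $\M$. These functions are also used in \cite{CM}. There is $C_\ell\geq 1$ such that
\begin{equation}\label{eq:growth}
|Df^nv|\ge C_\ell^{-1}e^{S_n\phi_\ell(x)}|v|\qquad\text{whenever }x,\dots,f^nx\in U\text{ and }v\in\mathfrak C(x).
\end{equation}
Indeed, $a_j=\log|Df^jv|$ has bounded increments and $\phi_\ell(f^jx)\le(a_{j+\ell}-a_j)/\ell$ for $j<n$, and the sum of these inequalities telescopes.

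On $\Lambda$, the function $\ell\phi_\ell$ differs from the logarithm of the conorm of $Df^\ell|_E$ by an amount bounded independently of $\ell$. So $\phi_\ell\to\lambda$ in $L^1(\mu)$ for every invariant $\mu$ on $\Lambda$. The countable family $\Psi=\{\phi_\ell-\delta:\ \ell\ge1,\ \delta\in\mathbb Q_{>0}\}$ thus satisfies
\begin{equation}\label{eq:approx}
\inf_{\psi\in\Psi}\|\lambda-\psi\|_{L^1(\mu)}=0.
\end{equation}

\subsection{Reduction to three propositions}

\begin{prop}\label{p:ent}
Assume only that $f$ is $\mathcal C^1$. There is a set $X$ of full Lebesgue measure in $\B(\Lambda)$ such that inequality (a) holds for every $\mu$ in the closure of $\bigcup_{x\in X}pw(x)$.
\end{prop}

\begin{prop}\label{p:gibbs}
Let $\psi\in\Psi$. For Lebesgue a.e.\ $x\in X_0$ and every $(\mu,\nu)\in\Omega_\psi(x)$, the measure $\nu$ vanishes on all $E$-null sets.
\end{prop}

\begin{prop}\label{p:basin}
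Let $\psi\in\Psi$ and let $m$ be an ergodic SRB measure carried by $\Hyp$. There is an open set $O_{m,\psi}$ of full $m$-measure with the following property. Lebesgue a.e.\ $x\in X_0$ such that $\nu(O_{m,\psi})>0$ for some $(\mu,\nu)\in\Omega_\psi(x)$ belongs to $\B(m)$.
\end{prop}

There are countably many $\psi$ and $m$, so these conclusions hold simultaneously on a set of full measure.

\begin{proof}[Proof of Theorem \ref{general}]
Item (a) is part of Proposition \ref{p:ent}. If (b) failed for $Z$, then \eqref{eq:approx} and Lemma \ref{pliss} would give $\psi\in\Psi$ and $(\mu,\nu)\in\Omega_\psi(x)$ with $\nu(Z)>0$, contradicting Proposition \ref{p:gibbs}.

Under the hypothesis of (c) we get in the same way $\nu(\Hyp)>0$. By Proposition \ref{p:gibbs}, $\nu(\Hyp\setminus Z_\mu)>0$. On $\Hyp$ the manifolds $W^E$ are the Pesin unstable manifolds, so the restriction of $\mu$ to $\Hyp\setminus Z_\mu$ is a multiple of a hyperbolic SRB measure. By (S1), one of its ergodic components $m$ satisfies $\nu(\B(m))>0$. Since $\nu|_{\B(m)}\le m$, we get $\nu(O_{m,\psi})>0$. Hence $x\in\B(m)$ and $\mu=m$.
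\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{finite}]
The last assertion of Theorem \ref{main} follows from (b), applied with $E=G_i$ and $Z=Z_\mu$.

Put $F_i=E_{i+1}\oplus\dots\oplus E_k\oplus E^s$. Let $X$ be the set of points satisfying (S3) and the three propositions for all the splittings $G_i\oplus F_i$, $0\le i\le k$. Almost every point of $\B(\Lambda)$ has an iterate in $X$. We prove the following claim.

\smallskip
\emph{Let $x_j\in X$ and $\mu_j\in pw(x_j)$, with $\mu_j\to\mu$. Then either $\mu$ has a non-hyperbolic SRB component, or infinitely many $x_j$ lie in the basin of one ergodic hyperbolic SRB measure.}
\smallskip

Constant sequences then give Theorem \ref{main}, whose two cases clearly exclude each other. If the $\mu_j$ are distinct ergodic hyperbolic SRB measures, we may take $x_j\in X\cap\B(\mu_j)$, which gives the first assertion of Theorem \ref{finite}. The second follows from the first by compactness, together with (S1) and Theorem \ref{main}.

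To prove the claim, note that $\mu$ is a Gibbs $u$-state. Let $i\in\{0,\dots,k\}$ be maximal such that $\lmin_{G_i}\ge0$ $\mu$-a.e. Put $E=G_i$, $F=F_i$ and $A=\{\lmax_F\le0\}$. We have $\mu(A)>0$. This is clear if $i=k$. If $i<k$, then $E_{i+1}$ carries a negative exponent on a set of positive measure. As the splitting is unmixed, it carries no positive exponent there, and by domination neither does $F$.

Since $\Sigma_E^-=0$ $\mu$-a.e., Proposition \ref{p:ent} gives $h\ge\Sigma_E^+$ $\mu$-a.e. On $A$, the function $\Sigma_E^+$ is the sum of all positive exponents, and it is positive. By (S1), the normalized restriction of $\mu$ to any invariant subset of $A$ of positive measure is SRB. If a zero exponent occurs on such a subset, we are done.

Otherwise $A\subset\Hyp$ up to a $\mu$-null set, and $\mu(\B(m))>0$ for some ergodic SRB measure $m$ carried by $\Hyp$. Choose $\psi\in\Psi$ with $\|\lambda-\psi\|_{L^1(\mu)}<\int_{\B(m)}\lambda\,d\mu$, and choose $(\mu_j,\nu_j)\in\Omega_\psi(x_j)$. Along a subsequence these pairs converge to a $\psi$-balanced pair $(\mu,\nu)$. As $\lambda^-=0$ $\mu$-a.e., Lemma \ref{pliss} gives $\nu(\B(m))>0$, hence $\nu(O_{m,\psi})>0$. This set is open, so $\nu_j(O_{m,\psi})>0$ for infinitely many $j$. For these $j$ we have $x_j\in\B(m)$ by Proposition \ref{p:basin}.
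\end{proof}

\begin{rem}
When all $E_j$ are one-dimensional, (S3) is not needed, so Theorem \ref{main} holds without assuming that $\Lambda$ is attracting. If in this case $f$ is only $\mathcal C^1$, the same argument shows that every empirical measure from a typical point has a component satisfying the entropy formula. In \cite{Bu} this is proved for one empirical measure.
\end{rem}

\subsection{Bounded geometry at hyperbolic times}
Fix $\psi=\phi_\ell-\delta\in\Psi$. For a disc $D$ and $x\in D$, let $\Delta_t(x,r)$ be the ball of radius $r$ about $f^tx$ for the intrinsic metric of $f^tD$, and let $P_t(x,r)=f^{-t}\Delta_t(x,r)$. The next lemma is essentially contained in \cite{ABV}. We recall the proof because our hyperbolic times are slightly different.

\begin{lem}\label{geom}
There are $r_0>0$ and $C\ge1$ with the following property. For every disc $D$ and every compact $D'\subset D$ there is $t_0$ such that, for $x\in D'\cap X_0$ and $t\in H_\psi(x)$ with $t\ge t_0$:
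\begin{enumerate}
\item[(i)] $\Delta=\Delta_t(x,r_0)$ is relatively compact in $f^tD$. For $0\le j\le t$, the manifold $f^{-j}\Delta$ lies in $U$ and is tangent to $\mathfrak C$, and $\|Df^{-j}|_{T\Delta}\|\le Ce^{-j\delta/2}$.
\item[(ii)] $\Jac(Df^t|_{TD})$ varies by a factor at most $C$ on $P_t(x,r_0)$.
\item[(iii)] For $r\le r_0$, the volume of $\Delta_t(x,r)$ lies between $C^{-1}r^d$ and $Cr^d$. In the exponential chart at any $y\in\Lambda$ with $d(y,f^tx)\le2r_0$, this ball is the graph of a $1$-Lipschitz map from a subset of $E(y)$ to $F(y)$. The domain contains the ball of radius $r/2$ about the projection of $f^tx$.
\end{enumerate}
\end{lem}

We call such a ball $\Delta$ a \emph{plaque of age $t$}.

\begin{proof}
Take $\rho>0$ small, so that the $\rho$-neighborhood of $U_0$ lies in $U$ and $\phi_\ell$ varies by at most $\delta/2$ on balls of radius $\rho$. Let $\gamma$ be a path in $f^tD$ issued from $f^tx$, of length at most $r_1=\rho/(2C_\ell)$. As long as the paths $f^{-j}\gamma$, $0\le j\le t$, all have length at most $\rho$, they are tangent to $\mathfrak C$. By \eqref{eq:growth} and the definition of hyperbolic times, $Df^{-j}$ then multiplies the speed of $\gamma$ by at most $C_\ell e^{-j\delta/2}$. So these lengths are at most $\rho/2$, and by continuity the estimate holds along all of $\gamma$. For large $t$, the path $f^{-t}\gamma$ stays in a fixed compact neighborhood of $D'$ in $D$. This proves (i) with radius $r_1$. A relatively compact ball of radius $r_1$ tangent to a narrow cone contains a Lipschitz graph of comparable size about its center, which gives (iii) for $r_0\ll r_1$.

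For (ii), let $Df$ be $\alpha$-H\"older. Consider two nearby orbit segments in $U$, each carrying a $d$-plane in $\mathfrak C$ transported by $Df$, and let $d_s$ be their distance at time $s$. There are $\tau<1<A$ such that the logarithms of the Jacobians of $f$ along the two planes at time $s$ differ by at most
\begin{equation}\label{eq:dist}
\mathrm{const}\cdot(\tau^j+A^jd_s^\alpha)\qquad\text{for every }0\le j\le s.
\end{equation}
To see this, replace one plane at time $s-j$ by the parallel translate of the other. By domination, this changes its image at time $s$ by $O(\tau^j)$. The remaining difference is controlled by the H\"older continuity of $Df^j$. For two points of $P_t(x,r_0)$ we have $d_s\le2Cr_0e^{-(t-s)\delta/2}$. Taking $j=\min(s,\lfloor c(t-s)\rfloor)$ with $c>0$ small, the sum of \eqref{eq:dist} over $s<t$ is uniformly bounded.
\end{proof}

\subsection{Density at hyperbolic times}
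Put $r_*=r_0/(2C+1)$. The following is a variant of \cite[Theorem 3.1]{BY}.

\begin{lem}\label{density}
Let $D$ be a disc, $A$ a Borel set and $c>0$. Then $\Leb_D$-a.e.\ $x\in D\cap X_0$ such that
\[
\Leb_D(A\cap P_t(x,r_*))\ge c\,\Leb_D(P_t(x,r_*))
\]
for infinitely many $t\in H_\psi(x)$ belongs to $A$.
\end{lem}

\begin{proof}
Let $Y$ be a compact set of such points, disjoint from $A$, and let $V\supset Y$ be open in $D$. Consider the sets $P_t(x,r_*)\subset V$ which satisfy the inequality, where $x\in Y$ and $t\ge t_0$ is a hyperbolic time of $x$. They cover $Y$. Select a maximal disjoint subfamily, proceeding by increasing $t$. By (i), if $P_s(x',r_*)$ meets $P_t(x,r_*)$ and $s\ge t$, then it is contained in $P_t(x,r_0)$. So the enlargements $P_t(x,r_0)$ of the selected sets cover $Y$. By (ii) and (iii),
\[
\Leb_D(Y)\le C'c^{-1}\Leb_D(A\cap V)\le C'c^{-1}\Leb_D(V\setminus Y)
\]
with $C'$ independent of $V$. Hence $\Leb_D(Y)=0$.
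\end{proof}

\section{Proof of Proposition \ref{p:ent}}\label{s:ent}

We describe the itinerary of a point block by block, using for each block the cheaper of two codes. The first comes from Ruelle's counting argument \cite{Ru1} inside a disc and costs about $\Sigma_E^+$ per iterate. The second costs about $h$. By Lemma \ref{barron}, the total cost is at least the logarithm of the volume growth along $E$.

\subsection{Flat sets}
The statement does not depend on the metric, so we embed $\M$ in some $\mathbb R^N$ and use the induced one. In this section $c$ denotes constants depending only on $N$. Let $g=f^L$. By domination, for $L$ large and all small $\kappa>0$, every $v\in T_\Lambda\M$ with $\dist(v,E)\le\kappa|v|$ satisfies $\dist(Dg\,v,E)\le\frac\kappa2|Dg\,v|$.

Near $\Lambda$, let $s_1,\dots,s_d$ be the singular values of $Dg|_E$. Put $J=\sum\log s_i$ and $J_+=\sum\log^+s_i$, and extend both functions continuously to $\M$. For any invariant $\mu$ on $\Lambda$, Oseledets' theorem gives
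\begin{equation}\label{eq:osel}
\int J\,d\mu=L\int(\Sigma_E^+-\Sigma_E^-)\,d\mu,\qquad \lim_{L\to\infty}\|J_+/L-\Sigma_E^+\|_{L^1(\mu)}=0.
\end{equation}

A pair $(y,z)$ is \emph{flat} if $\dist(z-y,E(y))\le\kappa|z-y|$, and a set is flat if all its pairs are. A $d$-plane in $T_z\M$ is flat if all its vectors satisfy $\dist(v,E(z))\le\kappa|v|$. For each large $L$ we fix a small $\kappa$, then a small $\rho>0$ and a compact neighborhood $U'$ of $\Lambda$, such that for $y,z\in U'$ with $|y-z|\le\rho$:
\begin{enumerate}
\item[(F1)] if $(y,z)$ is flat, so is $(gy,gz)$;
\item[(F2)] if $(y,z)$ is flat, then $gz$ is within $\rho$ of the ellipsoid $gy+D_yg\{v\in E(y):|v|\le\rho\}$;
\item[(F3)] if $P\subset T_z\M$ is flat, then so is $D_zg(P)$, and $|\log\Jac(D_zg|_P)-J(y)|\le1$.
\end{enumerate}
Properties (F2) and (F3) follow from the continuity of $Dg$ and $E$. For (F1), take flat pairs of distinct points converging to a point of $\Lambda$. Along a subsequence, their normalized differences converge to a unit tangent vector $v$ with $\dist(v,E)\le\kappa$. The normalized differences of the images converge to $Dg\,v/|Dg\,v|$, which is within $\kappa/2$ of $E$. So the images are eventually flat, and (F1) follows by compactness.

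Let $Q$ be a Voronoi partition of $\M$ associated with a maximal $\rho/2$-separated set. Its atoms have diameter at most $\rho$, and any ball of radius $2\rho$ meets at most $e^c$ of them. Write $Q^n=\bigvee_{0\le j<n}g^{-j}Q$. Let $D$ be a smooth $d$-disc which is a flat set, and let $Y=D\cap\bigcap_{n\ge0}f^{-n}U'$. For $x\in Y$, let $N_n(x)$ be the number of atoms of $Q^{n+1}$ which meet $Y\cap Q^n(x)$.

\begin{lem}\label{count}
For $x\in Y$ and $n\ge1$,
\[
\log N_n(x)\le c+J_+(g^{n-1}x),\qquad \Leb_D(Y\cap Q^{n+1}(x))\le\exp\Big(n-\sum_{0\le j<n}J(g^jx)\Big).
\]
\end{lem}

\begin{proof}
By (F1) and induction, $g^{n-1}(Y\cap Q^n(x))$ is flat, and its diameter is at most $\rho$. By (F2), its image under $g$ is covered by $\exp(c+J_+(g^{n-1}x))$ balls of radius $2\rho$. This gives the first bound.

On the small flat set $g^n(Y\cap Q^{n+1}(x))$, the orthogonal projection to $E(g^nx)$ is injective, with a $2$-Lipschitz inverse. As $\rho$ is small, this set has $d$-volume at most $1$. The second bound follows from (F3) by a change of variables.
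\end{proof}

\subsection{Mixing the two codes}
Fix $M\ge1$ and let $w(y)=(Q(gy),\dots,Q(g^My))$. Let $p$ be a positive rational probability vector on the set of words of length $M$ over $Q$. For $x\in Y$, give the atom $Q^{nM+1}(x)$ the weight
\[
\frac1{\sharp Q}\prod_{j=0}^{n-1}\frac12\Big(\prod_{i=1}^M\frac1{N_{jM+i}(x)}+p\big(w(g^{jM}x)\big)\Big).
\]
The $j$-th factor depends only on $Q^{(j+1)M+1}(x)$. Its sum over those atoms of this partition which meet $Y$ and lie in a given atom of $Q^{jM+1}$ is at most $1$. So the total weight is at most $1$. By Lemma \ref{count}, the $j$-th factor is at least $\frac12\exp(-u(g^{jM}x))$, where
\[
u(y)=\min\Big\{cM+\sum_{0\le i<M}J_+(g^iy),\ -\log p(w(y))\Big\}.
\]
Let $\bar u$ be the upper semicontinuous envelope of $u$, and put $v=\bar u+2M-\sum_{0\le i<M}J\circ g^i$. This function is bounded and upper semicontinuous. Lemma \ref{barron} and the second bound of Lemma \ref{count} give
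\begin{equation}\label{eq:v}
\liminf_{n\to\infty}\frac1n\sum_{0\le j<n}v(g^{jM}x)\ge0
\end{equation}
for $\Leb_D$-a.e.\ $x\in Y$.

The set $U'$ is covered by boxes smoothly foliated by flat discs, and every orbit in $\B(\Lambda)$ eventually stays in $U'$. So for Lebesgue a.e.\ $x\in\B(\Lambda)$, inequality \eqref{eq:v} holds at all the points $f^sx$ and for all of the countably many choices of $(L,M,p)$. Let $X$ be the set of these $x$. Averaging over $0\le s<LM$ gives $\liminf_n\int v\,d\mu_x^n\ge0$. By upper semicontinuity,
\begin{equation}\label{eq:closed}
\int v\,d\mu\ge0\qquad\text{for all }(L,M,p)\text{ and all }\mu\in\overline{\textstyle\bigcup_{x\in X}pw(x)}.
\end{equation}

Fix such a $\mu$. We now choose $p$. For a word $w$, let $\mu[w]=\mu\{y:w(y)=w\}$. Write $w\sim w'$ if corresponding letters of $w$ and $w'$ have intersecting closures. Each word is related to at most $e^{cM}$ words, so we can choose $p$ with
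\[
p(w)\ge\tfrac12e^{-cM}\sum_{w'\sim w}\mu[w']\qquad\text{for all }w.
\]
If $y'$ is close enough to $y$, then $w(y')\sim w(y)$. Hence, after enlarging $c$,
\[
\frac{\bar u(y)}M\le c+\min\Big\{\frac1M\sum_{0\le i<M}J_+(g^iy),\ -\frac1M\log\mu[w(y)]\Big\}.
\]
The first term of the minimum is within $\|J_+-L\Sigma_E^+\|_{L^1(\mu)}$ of $L\Sigma_E^+$ in $L^1(\mu)$. By the Shannon--McMillan--Breiman theorem, the second converges in $L^1(\mu)$, as $M\to\infty$, to the entropy of $(g,Q)$ for the $g$-ergodic component at $y$. This limit is at most $Lh(y)$. So \eqref{eq:closed} yields
\[
\int J\,d\mu\le c+2+\|J_+-L\Sigma_E^+\|_{L^1(\mu)}+L\int\min(\Sigma_E^+,h)\,d\mu.
\]
Divide by $L$ and let $L\to\infty$. By \eqref{eq:osel} we obtain $\int(\Sigma_E^+-\Sigma_E^-)\,d\mu\le\int\min(\Sigma_E^+,h)\,d\mu$, which is (a). \qed

\section{Proofs of Propositions \ref{p:gibbs} and \ref{p:basin}}\label{s:gibbs}

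Fix $\psi=\phi_\ell-\delta\in\Psi$. We write $A^\epsilon$ for the open $\epsilon$-neighborhood of a set $A$.

\subsection{Visits to thin sets}
For $\eta>0$, an open set $O$ is \emph{$\eta$-thin} if there are $\epsilon>0$ and $t_1$ such that $\Leb_\Delta(O^\epsilon)\le\eta$ for every plaque $\Delta$ of age at least $t_1$, whatever the initial disc.

\begin{lem}\label{visits}
There is $C_1$, independent of $O$ and $\eta$, such that for every $\eta$-thin set $O$ and Lebesgue a.e.\ $x\in X_0$ we have $\limsup_n\nu_x^n(O)\le C_1\eta$.
\end{lem}

\begin{proof}
Fix a disc $D$ and a compact $D'\subset D$. Put $t_2=\max(t_0,t_1)$, and take $L$ with $Cr_0e^{-L\delta/2}<\min(\epsilon,r_0/4)$. Call $t$ a \emph{visit} of $x$ if $t\in H_\psi(x)$ and $f^tx\in O$. Let $t_2\le s_1<\dots<s_p$ have gaps at least $L$. Let $Y$ be the set of $x\in D'\cap X_0$ for which all the $s_j$ are visits, and put
\[
V_j=\bigcup_{x\in Y}P_{s_j}(x,r_0/4)\supset Y.
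\]

Fix $j<p$, and take a maximal family of points $x_a\in Y$ such that the sets $P_{s_j}(x_a,r_0/4)$ are disjoint. For $x\in Y$, the point $f^{s_j}x$ lies in $O$ and in some $\Delta_{s_j}(x_a,r_0/2)$. By Lemma \ref{geom}(i), the set $f^{s_j}P_{s_{j+1}}(x,r_0/4)$ is within intrinsic distance $\min(\epsilon,r_0/4)$ of this point. Therefore
\[
f^{s_j}V_{j+1}\subset\bigcup_a\Delta_{s_j}(x_a,r_0)\cap O^\epsilon.
\]
By Lemma \ref{geom}(ii) and (iii), with $C_0=C^2(4/r_0)^d$,
\[
\Leb_D(V_{j+1})\le C_0\eta\sum_a\Leb_D\big(P_{s_j}(x_a,r_0/4)\big)\le C_0\eta\,\Leb_D(V_j).
\]
Hence $\Leb_D(Y)\le(C_0\eta)^{p-1}\Leb_D(D)$.

Put $\beta=2eC_0\eta$ and fix a residue class modulo $L$. Consider its first $n$ elements beyond $t_2$. The points of $D'\cap X_0$ with at least $p=\lceil\beta n\rceil$ visits among these elements have measure at most
\[
\binom np(C_0\eta)^{p-1}\Leb_D(D)\le\frac{2^{-p}}{C_0\eta}\,\Leb_D(D),
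\]
because $\binom np\le(e/\beta)^p$. This is summable in $n$. So, almost surely, the visits have upper density at most $\beta$ within each residue class, and therefore in $\mathbb N$. We conclude by Fubini's theorem, with $C_1=2eC_0$.
\end{proof}

\subsection{Null sets have thin neighborhoods}
Let $\mathcal R$ be the set of regular points $y\in\Lambda$ such that
\[
\sup_{\ell'\geq 1}\ \liminf_{j\to\infty}\frac1j\sum_{i=1}^j\phi_{\ell'}(f^{-i}y)\ge\lambda(y).
\]
By Birkhoff's theorem and the $L^1$ convergence $\phi_{\ell'}\to\lambda$, it has full measure for every invariant measure on $\Lambda$.

\begin{lem}\label{thin}
Let $K\subset\mathcal R$ be a compact $E$-null set and let $\eta>0$. Then all sufficiently small open neighborhoods of $K$ are $\eta$-thin.
\end{lem}

\begin{proof}
Otherwise there are plaques $\Delta_n$ of age at least $n$ with $\Leb_{\Delta_n}(K^{1/n})>\eta$. Pick $y_n\in\Delta_n\cap K^{1/n}$. Passing to a subsequence, we may assume $y_n\to y\in K$.

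We first show that any limit point $z$ of a sequence $z_n\in\Delta_n$ lies in $W^E(y)$. Join $y_n$ to $z_n$ by a path of length at most $2r_0$ in $\Delta_n$. For $i\le n$, its image under $f^{-i}$ is tangent to $\mathfrak C$ and has length at most $2Cr_0e^{-i\delta/2}$. Fix $\ell'$. The oscillation of $\phi_{\ell'}$ on this image is at most some $\omega_i$, independent of $n$, with $\omega_i\to0$. By \eqref{eq:growth}, for $j\le n$,
\[
d(f^{-j}y_n,f^{-j}z_n)\le2r_0C_{\ell'}\exp\sum_{i=1}^j\big(\omega_i-\phi_{\ell'}(f^{-i}y_n)\big).
\]
Let $n\to\infty$, then $j\to\infty$, and take the best bound over $\ell'$. Since $y\in\mathcal R$, we get $z\in W^E(y)$.

Let $\pi$ be the projection to $E(y)$ along $F(y)$ in the chart at $y$. By Lemma \ref{geom}(iii), for large $n$ the sets $A_n=\pi(\Delta_n\cap K^{1/n})$ lie in a fixed ball and their measures are bounded away from zero. So the set $A$ of points belonging to infinitely many $A_n$ has positive measure. By the first step, each point of $A$ is the projection of a point of $K\cap W^E(y)$. This is impossible, since $K\cap W^E(y)$ has zero $d$-volume and $\pi$ is Lipschitz.
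\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gibbs}]
Let $\mathcal O$ be a countable basis of the topology, closed under finite unions. Almost every $x\in X_0$ satisfies the conclusion of Lemma \ref{visits} for all rational $\eta>0$ and all $\eta$-thin $O\in\mathcal O$. Take such an $x$ and $(\mu,\nu)\in\Omega_\psi(x)$.

Let $Z$ be $E$-null and let $K\subset Z\cap\mathcal R$ be compact. For each rational $\eta>0$, Lemma \ref{thin} gives an $\eta$-thin set $O\in\mathcal O$ containing $K$. Then $\nu(K)\le\nu(O)\le C_1\eta$, so $\nu(K)=0$. By inner regularity, $\nu(Z\cap\mathcal R)=0$. Finally $\nu\le\mu$, so $\nu$ is carried by $\mathcal R$.
\end{proof}

\subsection{The basins}

\begin{proof}[Proof of Proposition \ref{p:basin}]
Call an open set $O$ \emph{good} if there is $c>0$ such that, for every plaque centered in $O$, the concentric ball of radius $r_*$ meets $\B(m)$ in a set of volume at least $c$. Let $O_{m,\psi}$ be the union of all good sets. It is the union of countably many of them.

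If $\nu(O_{m,\psi})>0$ for some $(\mu,\nu)\in\Omega_\psi(x)$, then the orbit of $x$ is in one of these countably many sets at infinitely many hyperbolic times. By Lemma \ref{geom}(ii), the invariance of $\B(m)$, Lemma \ref{density} and Fubini's theorem, almost every such $x\in X_0$ lies in $\B(m)$.

It remains to show that $m(O_{m,\psi})=1$. Let $\Gamma\subset\B(m)$ be a compact Pesin block. The local stable manifolds of its points have uniform size, vary continuously in the $\mathcal C^1$ topology and are contracted at a uniform exponential rate. Such blocks have $m$-measure arbitrarily close to $1$. As $m$ is SRB, for $m$-a.e.\ $y\in\Gamma$ every neighborhood of $y$ in $W^E(y)$ meets $\Gamma$ in a set $\Gamma'$ of positive volume.

Take this neighborhood small. Near $y$, the local stable manifolds of the points of $\Gamma'$ are then almost parallel to $F(y)$. By Lemma \ref{geom}(iii), for every plaque centered close enough to $y$, each of them crosses the concentric ball of radius $r_*$ transversally, at a point near $y$. These crossing points belong to $\B(m)$.

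By Pesin's theorem \cite[Section 8.6]{BP}, the resulting holonomy is absolutely continuous. Its Jacobian is the infinite product of the ratios of the Jacobians of $f$ along the forward images of the two transversals. Both transversals are tangent to $\mathfrak C$, and corresponding orbits approach each other at a uniform exponential rate. By \eqref{eq:dist}, with $j$ a small multiple of $s$, this product is bounded below independently of the plaque. So $y$ has a good neighborhood.
\end{proof}

\section{Proof of Theorem \ref{example}}\label{s:ex}

The example combines a neutral fixed point, as in \cite{HY}, with a heteroclinic mechanism reminiscent of Bowen's eye. While an orbit lingers near a point $p$ which is neutral along $E_1$, it is contracted along $E_2$. It is then released extremely close to an invariant circle $S$ which repels along $E_2$, and it needs a proportional time to get away. To make room for both $p$ and $S$ we use two sheets over a rectangle of the torus. A solenoid construction then turns the map into a diffeomorphism.

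\subsection{The construction}
Let $\T=\mathbb R/\mathbb Z$ and let $\|\cdot\|$ be the distance to $\mathbb Z$. We write $w=(\theta,y)\in\T^2$ and put $B=[-0.2,0.2]\times[-0.45,0.45]$. Fix smooth functions on $\mathbb R$ as follows:
\begin{itemize}
\item $\chi_1$ takes values in $[0,1]$, equals $1$ for $|\theta|\le0.1$ and vanishes for $|\theta|\ge0.15$;
\item $\chi_2$ takes values in $[0,1]$, equals $1$ for $|y|\le0.4$ and vanishes for $|y|\ge0.42$;
\item $h_0$ is odd, $h_0'>0$, $h_0(y)=2^{-q}y$ for $|y|\le0.42$, $h_0(y)=2y$ for $|y|\ge0.44$, and $2^{-q}y\le h_0(y)\le2y$ for $y\ge0$.
\end{itemize}
Next take a large even integer $K\ge10$, and then a small $a\in(0,1/K)$. Let $g_0$ be smooth and odd, with $g_0'\ge1$, $g_0(\theta)=\theta+e^{-1/\theta}$ for small $\theta>0$, and $g_0(\theta)=K\theta$ for $|\theta|\ge a$.

Let $T_0(\theta,y)=(K\theta,2y)$. Let $T_1$ equal $T_0$ outside $B$, and on $B$ let it be the reduction modulo $\mathbb Z^2$ of
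\[
\widetilde T_1(\theta,y)=\big(K\theta+\chi_2(y)(g_0(\theta)-K\theta),\ 2y+\chi_1(\theta)(h_0(y)-2y)\big).
\]
Put $R_0=[-a,a]\times[-0.42,0.42]$. Outside and inside $R_0$ respectively, $DT_1$ has the form
\[
\begin{pmatrix}K&0\\O(1)&O(1)\end{pmatrix},\qquad\begin{pmatrix}\ge1&O(Ka)\\0&2^{-q}\end{pmatrix}.
\]
The diagonal entries are positive, and the implied constants do not depend on $K$ or $a$. So $T_0$ and $T_1$ are local diffeomorphisms which strictly preserve the cone $|v_y|\le|v_\theta|/30$. On this cone, $|v_\theta|$ is multiplied by $K$, except by $T_1$ on $R_0$, where the factor is at least $3/4$.

\smallskip
\emph{The two sheets.} Put
\[
B_0=\big[\tfrac12-\tfrac{0.2}K,\tfrac12+\tfrac{0.2}K\big]\times[0.275,0.725],\qquad B_1=\{w\in B:\ \widetilde T_1w\in B\}.
\]
The set $B_0$ is a component of $T_0^{-1}B$, disjoint from $B$. The set $B_1$ is open and closed in $T_1^{-1}B$ and lies in $\operatorname{int}B\cap\{|\theta|\le1/K\}$. Let $Z_0$ and $Z'$ be smooth functions to $[0,1]$, equal to $1$ on $B_0$ and $B_1$ respectively. We take their supports in $\{\|y\|>1/4\}\setminus B$ and in $\operatorname{int}B$, and disjoint from $T_0^{-1}B\setminus B_0$ and $T_1^{-1}B\setminus B_1$, respectively. Put $Z_1=Z_0+Z'$. Then $Z_\sigma\in\{0,1\}$ on $T_\sigma^{-1}B$ for $\sigma=0,1$.

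Consider the open manifold
\[
N=\big(\T^2\times(-1,2)\big)\setminus\big(B\times[\tfrac13,\tfrac23]\big).
\]
A point $(w,z)\in N$ is \emph{upper} if $w\in B$ and $z>2/3$. Let $\sigma=1$ at upper points and $\sigma=0$ elsewhere. For a small $\epsilon>0$, less than the conorms of $DT_0$ and $DT_1$, define
\[
\Phi(w,z)=(T_\sigma w,\ Z_\sigma(w)+\epsilon z).
\]
The two formulas agree near $\partial B$, so $\Phi$ is a smooth local diffeomorphism. Its image is relatively compact in $N$. Moreover,
\begin{equation}\label{eq:rule}
\Phi(w,z)\text{ is upper}\iff w\in B_0,\ \text{ or }(w,z)\text{ is upper and }w\in B_1.
\end{equation}
The point $p=(0,0,\frac1{1-\epsilon})$ is fixed. The circle $S=\T\times\{0\}\times\{0\}$ is invariant, and $\Phi$ acts on it by $\theta\mapsto K\theta$.

\smallskip
\emph{The diffeomorphism.} Take an integer $K'>\max_\sigma\sup\|DT_\sigma\|$ and put $\widehat\Phi(u,\xi)=(K'u,\Phi\xi)$ on $\T\times N$. Let $V_0\subset\T\times N$ be a compact smooth domain whose interior contains the closure of the image of $\widehat\Phi$. Let $\iota$ embed $V_0$ in the ball of radius $1/2$ of a Euclidean space, whose closed unit ball we denote by $\mathbb D$. The map $\widehat\Phi$ is injective on subsets of $V_0$ of small diameter. So for small $\epsilon'<\epsilon$, the map
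\[
e(\zeta,v)=(\widehat\Phi\zeta,\ \iota(\zeta)+\epsilon'v)
\]
embeds $V=V_0\times\mathbb D$ in its interior.

Embed $V$ in a sphere $\M$ of dimension at least $2\dim V+2$. There the inclusion of $V$ is isotopic to $e$. By the isotopy extension theorem and the uniqueness of tubular neighborhoods \cite{Hi}, $e$ extends to a $\mathcal C^\infty$ diffeomorphism $f$ of $\M$ which, on a thin normal disc bundle over $V$, is a linear bundle map of norm less than $\epsilon$. The interior of this disc bundle is a trapping region, on which $f$ is a skew product over $\widehat\Phi$ with contracted fibers. Let $\Lambda$ be the corresponding attracting set.

Let $E^s$ be the kernel of the derivative of the projection to $(u,w)\in\T^3$. On $E^s$ the derivative of $f$ is block triangular, with diagonal blocks of norm at most $\epsilon$. On the quotient by $E^s$ it is $\mathrm{diag}(K',DT_\sigma)$. By the choice of $\epsilon$, the bundle $E^s$ has an invariant complement over $\Lambda$ which dominates it. By the choice of $K'$ and the strict invariance of the cone, this complement splits into lines $E^u\oplus_\succ E_1\oplus_\succ E_2$.

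Every $\widehat\Phi$-invariant probability has a unique $f$-invariant lift to $\Lambda$, its natural extension. Let $\mu_0$ and $\mu_1$ be the lifts of the Lebesgue measures on $\T\times\{p\}$ and $\T\times S$. Both are ergodic. The measure $\mu_0$ has center exponents $0$ and $-q\log2$ and entropy $\log K'$, so it is SRB. The measure $\mu_1$ has center exponents $\log K$ and $\log2$ and entropy $\log K'+\log K$, so it is not SRB.

\subsection{Long stays near the neutral point}
Write $\Phi^t\xi=(w_t,z_t)$, with $w_t=(\theta_t,y_t)$. Let $R$ be the set of upper points with $|\theta|\le1/K$ and $|y|\le0.4$. On $R$ we have $\widetilde T_1(\theta,y)=(g_0(\theta),2^{-q}y)$.

Put $c_n=g_0^{-n}(1/K)$. Then $c_n\to0$, and
\begin{equation}\label{eq:cn}
c_n\ge\frac1{4\log n}\qquad\text{for large }n,
\end{equation}
because $g_0(\theta)-\theta\le n^{-2}$ for $0\le\theta\le1/(2\log n)$.

\begin{lem}\label{stay}
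For Lebesgue a.e.\ $\xi\in N$ and every integer $A\ge1$, there are arbitrarily large $t$ such that $\Phi^s\xi\in R$ for all $s\in[t,t+At]$.
\end{lem}

\begin{proof}
Taking preimages under $T_0$ or $T_1$ multiplies area by a bounded factor. So for a.e.\ $\xi$ we have $\theta_t\ne0$ for all $t$. By the Borel--Cantelli lemma, there is also a constant $A_0$ such that, for a.e.\ $\xi$, $\|y_t\|\ge2^{-A_0t}$ for all large $t$.

By \eqref{eq:rule}, the sequence $(w_t)$ and the set of upper times depend only on $w_0$ and on whether $\xi$ is upper. We may thus fix $z_0\in\{0,1\}$ and $y_0$, and let $\theta_0$ vary in $(0,1)$. Fix integers $A\ge A_0$ and $t_*\ge1$. Let $Y$ be the set of $\theta_0$ such that $\theta_t$ never vanishes and, for every $t\ge t_*$,
\[
\|y_t\|\ge2^{-At}\quad\text{and}\quad\Phi^s\xi\notin R\text{ for some }s\in[t,t+At].
\]
It suffices to show that $Y$ has measure zero.

Call a curve in $N$ \emph{admissible} if it is a graph over $\theta\in(0,1)$ with $|dy/d\theta|\le1/30$. The values $\theta=j/K$ cut such a curve into $K$ pieces, and $\Phi$ maps each piece onto an admissible curve. We obtain nested partitions $\mathcal I_t$ of $(0,1)$ into intervals, up to endpoints, each of which is sent by $\Phi^t$ onto an admissible curve. Call a time $t$ \emph{free} for $\theta_0$ if $\|y_t\|\ge1/3$. In that case $\|y_t\|\ge0.3$ on the whole interval $\mathcal I_t(\theta_0)$.

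\smallskip
\emph{Step 1: bounded distortion at free times.} Let $t$ be free for $\theta_0$. Take any point of $\mathcal I_t(\theta_0)$ and any $s<t$. Let $n$ be the number of times in $[s,t)$ at which the orbit is upper and lies over $R_0$. At these times $\|y\|$ is divided by at least $2$, and at the other times it is at most doubled. So $0.3\le\frac12\,2^{t-s-2n}$, which forces $2n\le t-s$. Hence
\[
d\theta_t/d\theta_s\ge(3K/4)^{(t-s)/2}\ge2^{t-s}.
\]
As in the proof of Lemma \ref{geom}(ii), it follows that $d\theta_t/d\theta_0$ varies by a uniformly bounded factor on $\mathcal I_t(\theta_0)$.

\smallskip
\emph{Step 2: each free time offers a long stay.} With $t$ as above, consider the subinterval of $\mathcal I_t(\theta_0)$ where $\frac12<\theta_t<\frac12+\frac{c_n}K$. There $w_t\in B_0$, $\theta_{t+1}\in(0,c_n)$ and $\|y_{t+1}\|\le0.4$. By \eqref{eq:rule}, the orbit is in $R$ at the times $t+1,\dots,t+1+n$. Moreover $\theta_{t+n+2}$ runs once over $(0,1)$, so this subinterval belongs to $\mathcal I_{t+n+2}$. By Step 1 and \eqref{eq:cn}, its relative length in $\mathcal I_t(\theta_0)$ is at least $c/\log n$ for large $n$, where $c>0$ is a constant. If $t\ge t_*$ and $n=A(t+1)$, it is disjoint from $Y$.

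\smallskip
\emph{Step 3: free times recur on $Y$.} Let $\theta_0\in Y$ and $t\ge t_*$, and suppose that $[t,t']$ contains no free time. For $t\le s<t'$, represent $y_s$ in $(-\frac13,\frac13)$. Before reduction modulo $1$, its image has modulus less than $2/3$. As $s+1$ is not free, this modulus is less than $1/3$. So $\|y_{s+1}\|\ge2^{-q}\|y_s\|$ at upper times, and $\|y_{s+1}\|=2\|y_s\|$ at the other times. In the latter case $\|y_s\|<1/6$, so in both cases $w_s\notin B_0$.

By \eqref{eq:rule}, the upper times form an initial segment of $[t,t']$. At all of them but the last we have $w_s\in B_1$, and hence $\Phi^s\xi\in R$. So there are at most $At+1$ upper times, and
\[
1>\|y_{t'}\|\ge2^{-At}\,2^{\,t'-t-(q+1)(At+1)}.
\]
Consequently there is an integer $A'$ such that every point of $Y$ has a free time in $[t,A't]$, for every $t\ge t_*$.

\smallskip
\emph{Step 4: conclusion.} Take an integer $b\ge(A+1)(A'+2)$. Let $Y_j\supset Y$ be the union of the intervals of $\mathcal I_{b^j}$ which meet $Y$. For large $j$, consider the intervals $\mathcal I_t(\theta_0)$, where $\theta_0\in Y$ and $t\in[b^j,A'b^j]$ is free for $\theta_0$. The maximal ones are disjoint, lie in $Y_j$ and, by Step 3, cover $Y_{j+1}$. By Step 2, each of them contains an interval of generation at most $b^{j+1}$ which misses $Y$, and therefore misses $Y_{j+1}$. Its relative length is at least $c'/j$, with $c'>0$ independent of $j$. So $\Leb(Y_{j+1})\le(1-c'/j)\Leb(Y_j)$ for all large $j$, and $\Leb(Y)=0$.
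\end{proof}

\subsection{The empirical measures}
Let $x$ be a Lebesgue typical point of the trapping region and let $\xi$ be its projection to $N$. Since $\theta_t$ never vanishes, every stay in $R$ is finite. By Lemma \ref{stay}, there is a sequence of pairs $(t,n)$, with $t\to\infty$ and $n/t\to\infty$, such that the orbit of $\xi$ is in $R$ during $[t,t+n)$ and not at time $t+n$.

For $0\le i<n$ we have $\|y_{t+i}\|\le2^{-qi}$ and $\|\theta_{t+i}\|\le c_{n-1-i}$, while $z_{t+i}$ approaches $1/(1-\epsilon)$ exponentially in $i$. So the limit points of $\mu_x^{t+n}$ project to $\delta_p$.

Afterwards $\|y_{t+n+i}\|\le2^{i-qn}$, which is at most $1/4$ for $0\le i\le qn-2$. At time $t+n$ the point either is not upper or has $\|\theta\|>1/K$. By \eqref{eq:rule}, it is not upper at the times $t+n+i$ with $1\le i\le qn-2$, and at these times $z$ is multiplied by $\epsilon$. So any limit point $\mu$ of $\mu_x^{t+(q+1)n}$ has the form
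\[
\mu=\frac{\mu_0'+q\mu_1'}{q+1},
\]
where $\mu_0'$ and $\mu_1'$ are invariant probabilities lying over $p$ and $S$ respectively.

We have $\lmin_{G_1}=0$ almost everywhere for $\mu_0'$, and $\lmin_{G_1}=\log K$ almost everywhere for $\mu_1'$. By the last assertion of Theorem \ref{main}, $\mu_0'$ is $E^u$-Gibbs and $\mu_1'$ is $G_1$-Gibbs. The derivatives of the coordinates $u$ and $(u,\theta)$ are isomorphisms on $E^u$ and $G_1$ respectively. So $\mu_0'$ and $\mu_1'$ project to absolutely continuous measures on $\T\times\{p\}$ and $\T\times S$. These projections are invariant under linear expanding maps, so they are the Lebesgue measures. Thus $\mu_0'=\mu_0$ and $\mu_1'=\mu_1$. In the same way, $\mu_x^{t+n}\to\mu_0$.

Finally take $E=G_2$ and $\mu=(\mu_0+q\mu_1)/(q+1)$. The ergodic measure $\mu_1$ is not SRB, so by (S2) it is carried by an $E$-null set $Z$. Both sides of (a), and both sides of (b) for this $Z$, are equal to $\frac q{q+1}\log2$. This completes the proof of Theorem \ref{example}. \qed

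\end{document}
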